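\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\Pv}{\mathbf P}
\newcommand{\Ev}{\mathbf E}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title[A quenched hydrodynamic limit for transient RWRE]{A quenched hydrodynamic limit for independent transient random walks in an arbitrary i.i.d.\ environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
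We study independent nearest-neighbor random walks on $\Z$ which share an i.i.d.\ random environment. For walks of speed $n^\kappa$, $\kappa\in(0,1)$, Jara and Peterson proved a time-integrated hydrodynamic limit in distribution, under non-lattice and moment conditions and for locally stationary initial data. Here the only assumption is transience. For almost every environment, uniformly over all initial configurations in a window of size $n$ and over all times, the particle density follows a directed trap equation up to an error $n^{-1/2+\e}$, apart from the sampling error. The exponent $1/2$ is optimal for every uniformly elliptic environment with zero speed. We also prove conservation of local equilibrium, and we give a necessary and sufficient condition for the empirical measure to converge as a process. Finally, the limiting equation has a unique solution in integrated form, but not in the pointwise form for which Jara and Peterson expected uniqueness.
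\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of the main results}

Suppose that each site of $\Z$ sends a walker to the right with probability either $4/5$ or $1/3$, the choice being made once and for all by a fair coin. The walker escapes to $+\infty$ with zero speed \cite{Sol}, because long runs of sites of the second kind act as traps. Now release many walkers in the same environment. For a large class of such models, Jara and Peterson \cite{JP} showed that their density is described by
\begin{equation}\label{formal}
\frac{\partial u}{\partial t}=-\frac{du}{d\s},
\end{equation}
where $\s$ is a stable subordinator which records the positions and sizes of the traps.

Their theorem does not apply to this example, which is a lattice model, nor to the boundary of the zero speed regime. It also requires a special initial distribution, an integral over time, and an average over the environment. The average is tied to the rescaling of the traps, which converge only in distribution; even one walk has no quenched limit law \cite{PZ}.

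We avoid rescaling the environment. From each environment we construct a single atomic measure $\sum_k\g_k\delta_{c_k}$, and we show that \eqref{formal} for this measure describes the particles on all large spatial scales and at all times. This holds almost surely, for any transient i.i.d.\ environment and any initial configuration, with an error exponent that does not depend on the law of the environment. Limit theorems in distribution, including that of \cite{JP}, follow from this description.

\subsection{Transient walks and earlier results}

Given $\w=(\w_x)_{x\in\Z}\in(0,1)^\Z$, let $P^x_\w$ be the law of the Markov chain $X$ which starts at $x$ and steps from $y$ to $y+1$ with probability $\w_y$, and to $y-1$ otherwise. Put $T_y=\inf\{t\ge0:X_t=y\}$. The environment has law $P$, and $\mathbb P=E_P[P^0_\w(\cdot)]$ is the averaged law. Let $\rho_x=(1-\w_x)/\w_x$, and define Sinai's potential \cite{Sin} by $V(0)=0$ and $V(x+1)-V(x)=\log\rho_x$. The following two assumptions are in force throughout.

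\begin{asm}
The variables $\w_x\in(0,1)$ are i.i.d.\ under $P$.
\end{asm}

\begin{asm}
The walk is transient to the right. Equivalently \cite{Sol}, $V(x)\to-\infty$ as $x\to+\infty$, $P$-a.s.
\end{asm}

We do not require $E_P[\log\rho_0]$ to exist. The speed is zero exactly when $E_P[\rho_0]\ge1$. Set
\[
s(x)=\sum_{j>x}e^{V(j)},\qquad g(x)=\bigl(e^{-V(x)}+e^{-V(x+1)}\bigr)s(x),\qquad d(x,y)=\Bigl|\log\frac{s(x)}{s(y)}\Bigr|.
\]
The standard formulas for hitting probabilities and for the Green function are
\begin{equation}\label{green}
P^x_\w(T_y<\infty)=\begin{cases}1&x\le y,\\ e^{-d(x,y)}&x>y,\end{cases}
\qquad G(x,y)=g(y)P^x_\w(T_y<\infty).
\end{equation}
The measure $g$ is invariant for the walk.

For a system of walks which are independent given $\w$, let $\chi_t(x)$ be the number of particles at $x$ at time $t$. For $u\in\mathcal C_0^+$, the set of nonnegative continuous functions of compact support, the \emph{locally stationary} initial law is
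\[
\mu^n_u=\bigotimes_{x\in\Z}\mathrm{Poisson}\bigl(u(x/n)g(x)\bigr).
\]

We next recall the limiting object of \cite{JP}, allowing it a diffuse part. If $\s$ is a Radon measure on $\R$ with diffuse part $\s^c$ and atoms at the points $x_i$, and the $\zeta_i$ are i.i.d.\ Exp(1) variables, let $\tau_\s=\s^c+\sum_i\s\{x_i\}\zeta_i\delta_{x_i}$ and
\[
Z^*_\s(t;y)=\inf\{x\le y:\tau_\s(x,y]\le t\},\qquad u_\s(t,y)=\Ev\bigl[u(Z_\s^*(t;y))\bigr],
\]
with $u(-\infty)=0$. We identify a two-sided subordinator with its Stieltjes measure.

\begin{thm}[Jara and Peterson \cite{JP}]\label{th:JP}
Suppose that $\log\rho_0$ is non-lattice, and that $E_P[\rho_0^\kappa]=1$ and $E_P[\rho_0^\kappa\log\rho_0]<\infty$ for some $\kappa\in(0,1)$. Let $\chi_0$ have law $\mu^n_u$. There is a $\kappa$-stable subordinator $\s$ such that, for continuous compactly supported $\phi$ and under the averaged law,
\[
n^{-1/\kappa}\int\sum_x\chi_{tn^{1/\kappa}}(x)\phi(t,x/n)\,dt\Longrightarrow\iint u_\s(t,x)\phi(t,x)\,\s(dx)\,dt.
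\]
Moreover, for almost every $\s$ and every $u\in\mathcal C_0^+$, the function $v=u_\s$ satisfies $v(0,\cdot)=u$ and
\begin{equation}\label{pointwise}
-\partial_tv(t,x)=\lim_{h\to0}\frac{v(t,x+h)-v(t,x)}{\s(x+h)-\s(x)}\quad\text{at every atom $x$ of $\s$},
\end{equation}
where only $h\uparrow0$ is considered when $t=0$.
\end{thm}

To our knowledge this is the strongest hydrodynamic limit available for these walks in the zero speed regime. The uniformly elliptic ballistic case is due to Peterson \cite{Pet}. Hydrodynamic equations which retain the disorder have been derived for other models in \cite{FJL,JLT,LPSX}. For a single walk, hitting times were approximated by weighted sums of exponential variables in \cite{DG,ESTZ,PS}. Those approximations hold with $P$-probability tending to one, under hypotheses like those of Theorem~\ref{th:JP}.

\subsection{Hydrodynamic limits in an arbitrary transient environment}

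Call $z$ a \emph{cut point} if $V(z)>V(y)$ for all $y>z$. List the cut points as $\cdots<z_0\le0<z_1<\cdots$, and call $B_k=[z_k,z_{k+1})\cap\Z$ the $k$-th \emph{basin}. Let $k(x)$ be the index of the basin containing $x$. We shall see that $z_k/k\to\bar z\in[1,\infty)$ as $|k|\to\infty$, so the basin index is a macroscopic space coordinate. The \emph{mass} and the \emph{center} of a basin are
\[
\g_k=\sum_{x\in B_k}g(x)\ge1,\qquad c_k=\min\Bigl\{c\in B_k:\sum_{z_k\le x\le c}g(x)\ge\g_k/2\Bigr\}.
\]
For the measure $\sum_k\g_k\delta_{c_k}$, equation \eqref{formal} reads
\begin{equation}\label{lattice}
\partial_tv(t,k)=-\frac{v(t,k)-v(t,k-1)}{\g_k},\qquad k\in\Z.
\end{equation}
The right side is a bounded operator on $\ell^\infty$, so bounded initial data have unique solutions in that space. To a configuration $\chi_0$ of $N$ particles we attach the solution with
\begin{equation}\label{initial}
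\sum_{j\le k}\g_jv(0,j)=\sum_x\chi_0(x)P^x_\w(T_{c_k}<\infty),\qquad k\in\Z.
\end{equation}
The hitting probabilities appear because a particle near the top of a barrier can fall to either side. We compare the distribution functions
\[
F^\chi(t,y)=\frac1N\sum_{x:\,k(x)\le y}\chi_t(x)\qquad\text{and}\qquad F(t,y)=\frac1N\sum_{k\le y}\g_kv(t,k).
\]

\begin{thm}\label{th:main}
There are absolute constants $C,c>0$ with the following property. For $P$-a.e.\ $\w$ and every $\e>0$ there is $n_0$ such that, for all $n\ge n_0$, all $N\ge1$, all configurations $\chi_0$ of $N$ particles in $\bigcup_{|k|\le n}B_k$, and all $\eta\in[n^{-1/2+\e},1]$, the event
\begin{equation}\label{sandwich}
F(t,k-\eta n)-\eta\le F^\chi(t,k)\le F(t,k+\eta n)+\eta\quad\text{for all $t\ge0$ and $|k|\le n$}
\end{equation}
has quenched probability at least $1-C\eta^{-2}e^{-cN\eta^2}$.
\end{thm}

\begin{cor}\label{cor:test}
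For $P$-a.e.\ $\w$ the following holds. For any $L<\infty$, any sequence of configurations of $N_n\to\infty$ particles in $[-Ln,Ln]$, and any continuous compactly supported $\phi$,
\[
\sup_{t\ge0}\frac1{N_n}\Bigl|\sum_x\chi_t(x)\phi(x/n)-\sum_k\g_kv(t,k)\phi(c_k/n)\Bigr|\longrightarrow0\quad\text{in quenched probability.}
\]
\end{cor}

The exponent in Theorem~\ref{th:main} cannot be improved for any uniformly elliptic environment with zero speed.

\begin{thm}\label{th:sharp}
Suppose that $\log\rho_0$ is bounded and $E_P[\rho_0]\ge1$. For $P$-a.e.\ $\w$, every $\e>0$ and all large $n$, there is a site $x$ with $|k(x)|\le n$ such that, if all $N$ particles start at $x$ and $\eta=n^{-1/2-\e}$, the quenched probability of \eqref{sandwich} tends to $0$ as $N\to\infty$.
\end{thm}

For locally stationary data no spatial averaging is needed. Let $v^n$ solve \eqref{lattice} with $v^n(0,k)=u(c_k/n)$, and interpolate it to all sites by
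\[
\bar v^n(t,x)=\sum_k\bigl(P_\w^{c_k}(T_x<\infty)-P_\w^{c_{k+1}}(T_x<\infty)\bigr)v^n(t,k).
\]

\begin{thm}\label{th:local}
For $P$-a.e.\ $\w$, every $u\in\mathcal C_0^+$ and every $L>0$, the following holds. If $\chi_0$ has law $\mu^n_u$, then the variables $\chi_t(x)$, $x\in\Z$, are independent and Poisson with means $g(x)h^n(t,x)$, where
\[
\lim_{n\to\infty}\ \sup_{t\ge0}\ \max_{|x|\le Ln}|h^n(t,x)-\bar v^n(t,x)|=0.
\]
If the speed is zero, then also
\[
\sup_{t\ge0}E_\w\Bigl[\sum_{|x|\le Ln}|\chi_t(x)-g(x)\bar v^n(t,x)|\Bigr]=o\Bigl(\sum_{|x|\le Ln}g(x)\Bigr).
\]
\end{thm}

Next we determine when there is a limit in distribution.

\begin{thm}\label{th:law}
Let $a_n\to\infty$, where $n$ tends to infinity through any fixed sequence of integers. The following are equivalent, all limits being finite almost surely.
\begin{enumerate}
\item[(a)] $T_n/a_n$ converges in distribution under $\mathbb P$.
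\item[(b)] $a_n^{-1}\sum_{0\le x<n}g(x)$ converges in distribution under $P$.
\item[(c)] For every $u\in\mathcal C_0^+$, when $\chi_0$ has law $\mu^n_u$, the process
\[
\pi^n_t=\frac1{a_n}\sum_x\chi_{ta_n}(x)\delta_{x/n},\qquad t\ge0,
\]
converges in distribution, under the averaged law, in the Skorohod space of paths of Radon measures with the vague topology.
\end{enumerate}
In this case there is a two-sided subordinator $\s$, possibly with drift, such that the limits are $\tau_\s(0,1]$, $\s(0,1]$, and the continuous process $u_\s(t,x)\,\s(dx)$, respectively.
\end{thm}

\begin{rem}
Under the hypotheses of Theorem~\ref{th:JP}, $T_n/n^{1/\kappa}$ has a positive $\kappa$-stable limit \cite{KKS}. Then $\s$ is $\kappa$-stable by \eqref{exponent} below, so Theorem~\ref{th:law} gives the convergence in Theorem~\ref{th:JP} without the time integral. Under the same hypotheses with $\kappa=1$, $T_n/(n\log n)$ tends in probability to a constant $b>0$ \cite{KKS}. The hydrodynamic limit for $a_n=n\log n$ is then $b\,u(x-t/b)\,dx$.
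\end{rem}

Jara and Peterson expected \eqref{pointwise} and the initial condition to determine $u_\s$. They proved uniqueness for data of bounded variation, within a class of solutions absolutely continuous with respect to $\s$ \cite[Appendix A]{JP}. Our last result settles their question.

\begin{thm}\label{th:pde}
Let $u\in\mathcal C_0^+$.
\begin{enumerate}
\item[(i)] For every Radon measure $\s$, $u_\s$ is the only bounded Borel function $v$ which is right-continuous in $t$, vanishes on $\R_+\times(-\infty,-L)$ for some $L$, and satisfies
\begin{equation}\label{integrated}
\int_{(-\infty,y]}\bigl(v(t,x)-u(x)\bigr)\,\s(dx)=-\int_0^tv(t',y)\,dt'\qquad(t\ge0,\ y\in\R).
\end{equation}
\item[(ii)] For almost every realization of a $\kappa$-stable subordinator, \eqref{pointwise} has infinitely many bounded solutions with $v(0,\cdot)=u$.
\end{enumerate}
\end{thm}

The proof of Theorem~\ref{th:main} compares the traps with one another, rather than with a power of $n$. The walk departs from a directed trap process mainly where two large traps lie close together. Whatever the law of the environment, the smaller member of such a pair has, among $n$ basins, about the mass of at most $\sqrt n$ consecutive basins. An error of this size in time can be traded for an error of about $\sqrt n$ in space.

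Section~\ref{sec:u} treats the function $u_\s$. Section~\ref{sec:traps} contains the estimates on the environment, and Section~\ref{sec:couple} compares one walk with a directed trap process. Theorems~\ref{th:main} and~\ref{th:local} are proved in Section~\ref{sec:hydro}, Theorem~\ref{th:law} in Section~\ref{sec:law}, and Theorem~\ref{th:sharp} in Section~\ref{sec:sharp}.

Several ingredients come from earlier work. The directed trap description is that of \cite{JP}, and our basins are the mirror image of the ladder blocks of \cite{PZ,ESTZ,JP}. We work with occupation times, as in \cite{DG}. The eigenvalue formula in Lemma~\ref{lem:det} is a form of the classical passage time formula of Karlin and McGregor \cite{KM}; see \cite{Fil} for this and for Kent's extension to occupation times. The use of truncated means to compare sums with arbitrary tails is as in Erickson \cite{Eri}.

\subsection{Notation}

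Time is rounded down for discrete-time processes. The letter $\zeta$, with or without indices, denotes independent Exp(1) variables, and $\Pv,\Ev$ refer to auxiliary randomness. Constants $C,c$ may change from line to line. For a set $I$ of basin indices, put
\[
B_I=\bigcup_{k\in I}B_k,\qquad A_I=\#\{t\in\Z_+:X_t\in B_I\},\qquad\tau_I=\sum_{k\in I}\g_k\zeta_k,
\]
and abbreviate $A_{(-\infty,k]}$ to $A_{\le k}$. For symmetric matrices, $\|\cdot\|_1$ is the trace norm and $\|\cdot\|_2$ the Hilbert--Schmidt norm.

\section{The function \texorpdfstring{$u_\s$}{u}}\label{sec:u}

By right-continuity, $Z^*_\s(t;y)\le x$ if and only if $\tau_\s(x,y]\le t$, for $x\le y$. In particular $u_\s$ is right-continuous in $t$. For $\lambda>0$ and a bounded interval $I$, let
\[
\mathcal E(I)=\Ev[e^{-\lambda\tau_\s(I)}]=e^{-\lambda\s^c(I)}\prod_{x\in I}(1+\lambda\s\{x\})^{-1}.
\]

\begin{proof}[Proof of Theorem~\ref{th:pde}]
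(i) Checking the atoms and the diffuse part separately gives
\[
d_x\mathcal E(x,y]=\lambda\mathcal E[x,y]\,\s(dx),\qquad \lambda\int_{[x,y]}\mathcal E[x,z]\,\s(dz)=1-\mathcal E[x,y].
\]
At an independent exponential time of rate $\lambda$, the position of $Z^*_\s(\cdot\,;y)$ has distribution function $\mathcal E(\cdot,y]$. The first identity therefore yields
\[
\hat u(y):=\int_0^\infty e^{-\lambda t}u_\s(t,y)\,dt=\int_{(-\infty,y]}u(x)\mathcal E[x,y]\,\s(dx).
\]
By the second identity and Fubini's theorem, $\int_{(-\infty,y]}(\lambda\hat u-u)\,d\s=-\hat u(y)$. This is the Laplace transform of \eqref{integrated}, multiplied by $\lambda$, so \eqref{integrated} follows from right-continuity.

The Laplace transform $q$ of the difference of two solutions vanishes far to the left and satisfies $q(y)=-\lambda\int_{(-\infty,y]}q\,d\s$. Hence $q(x-)=(1+\lambda\s\{x\})q(x)$, and integration by parts gives
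\[
q(y)^2=-\lambda\int_{(-\infty,y]}(2+\lambda\s\{x\})q(x)^2\,\s(dx)\le0.
\]
Thus $q=0$ for every $\lambda$, and the two solutions agree.

(ii) Since there are countably many atoms, some compact set $\mathcal K$ of Lebesgue measure one contains none of them. Let $\psi(x)=\mathrm{Leb}(\mathcal K\cap(-\infty,x])$ and $f=\psi(1-\psi)\in\mathcal C_0^+$. The function $f$ is constant near each atom, so it is a time-independent solution of \eqref{pointwise}. By the last assertion of Theorem~\ref{th:JP}, $f_\s$ is a solution with the same initial value. It differs from $f$, because $f_\s(t,x)\to0$ as $t\to\infty$. The functions $u_\s+a(f-f_\s)$, $a\in\R$, are the required solutions.
\end{proof}

\begin{lem}\label{lem:cont}
Suppose that the distribution functions of $\s_n$ converge locally to that of $\s$ in the Skorohod $J_1$-topology, and that $y_n\to y$ with $\s\{y\}=0$. Then $\tau_{\s_n}(x,y_n]\Rightarrow\tau_\s(x,y]$ whenever $x<y$ and $\s\{x\}=0$. Moreover, $u_{\s_n}(t,y_n)\to u_\s(t,y)$ for all $t$ outside a countable set depending only on $\s$ and $y$.
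\end{lem}

\begin{proof}
We have $-\log\mathcal E(I)=\lambda\s(I)-\sum_{z\in I}\varphi(\lambda\s\{z\})$, where $\varphi(a)=a-\log(1+a)\in[0,a^2]$. The total masses converge, and so do the finitely many atoms larger than $\e$, for all but countably many $\e$. The other atoms contribute $O(\e)$ to the sum. This proves the first claim.

Apply it to a countable dense set of $x$, and exclude the countably many $t$ which are atoms of the law of some $\tau_\s(x,y]$. For the remaining $t$, the distribution functions of $Z^*_{\s_n}(t;y_n)$ converge on a dense set to that of $Z^*_\s(t;y)$.
\end{proof}

\section{The trap structure of the environment}\label{sec:traps}

The last maximizer of $V$ on $[0,\infty)$ is a cut point. By stationarity, $0$ is a cut point with positive probability, so we may define $Q=P(\cdot\mid z_0=0)$. This measure is invariant under the shift by $z_1$, and $\bar z=E_Q[z_1]<\infty$ by Kac's lemma.

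Under $Q$, the sequence $S_i=V(-i)$, $i\ge0$, is a random walk with steps distributed as $-\log\rho_0$. The cut points to the left of $0$ correspond to its strict ascending ladder epochs. Thus under $Q$ the pieces $(\w_x)_{x\in B_k}$, $k\in\Z$, are i.i.d. In each basin the potential, read from right to left, is a copy of $S$ stopped at $\nu=\min\{i:S_i>0\}$.

For $P$-a.e.\ $\w$, the environment shifted by $z_0$ lies in any given set of full $Q$-measure. It therefore suffices to prove almost sure statements about basins under $Q$. In particular $z_k/k\to\bar z$, $P$-a.s.

Fix $\alpha\in(0,1/20)$ and put
\[
w=\lceil n^\alpha\rceil,\qquad\delta=n^{-4},\qquad H=6\log n,\qquad\ell=\lceil2w^6\sqrt n\rceil.
\]
The \emph{core} of $B_k$ is $B_k^\circ=\{x\in B_k:d(x,c_k)\le\delta\}$. The extent to which $B_k$ fails to be a single trap is measured by
\begin{equation}\label{Delta}
D_k=\sum_{x\in B_k\setminus B_k^\circ}g(x)d(x,c_k),\qquad
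\Delta_k=\sum_{x\in B_k}g(x)\bigl(1-e^{-d(x,c_k)}\bigr)\le D_k+\delta\g_k.
\end{equation}

We bound these by quantities which depend on one basin only. Write $\tilde V=V-V(z_{k+1})$. Then $\tilde V(z_k)>0$, and $\tilde V(j)\le0$ for all $j>z_k$. For $z_k<j\le z_{k+1}$, let
\[
M^-(j)=\sum_{z_k<i\le j}e^{-\tilde V(i)},\qquad M^+(j)=\sum_{j\le i\le z_{k+1}}e^{-\tilde V(i)},
\]
and call $j$ \emph{shallow} if $\tilde V(j)\ge-H$. Define
\[
M_k=M^-(z_{k+1})\ge1,\qquad Y_k=\max_{j\text{ shallow}}\bigl(M^+(j)\wedge e^{\tilde V(j)}M^-(j)\bigr).
\]
The pairs $(M_k,Y_k)$ are i.i.d.\ under $Q$.

\begin{lem}\label{lem:basic}
Almost surely, for all large $n$ and all $|k|,|l|\le2n$:
\begin{enumerate}
\item[(a)] $|B_{[-2n,2n]}|\le wn$, and $e^{-d(x,y)}\le\delta^2$ if $x\in B_k$, $y\in B_l$ and $|k-l|\ge w$;
\item[(b)] $M_k\le\g_k\le wM_k$ and $D_k\le wY_k$.
\end{enumerate}
\end{lem}

\begin{proof}
The number of visits of a transient random walk to an interval of length one has a geometric tail, uniformly in the interval. By Minkowski's inequality, the stationary variables
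\[
\Theta_z=\sum_{j\in\Z}(1+|V(j)-V(z)|)^{-2}
\]
have all moments under $P$. So almost surely, for large $n$, $\Theta_{z_k}\le\Theta:=n^{\alpha/3}$ for all $|k|\le3n$. Each basin under consideration then has at most $(1+H)^2\Theta$ shallow points. Since $e^{-a}\le2(1+a)^{-2}$ for $a\ge0$, we also have
\begin{equation}\label{sbound}
1\le s(x)e^{-V(z_{k+1})}\le2\Theta,\qquad x\in B_k.
\end{equation}

(a) The first claim follows from $z_k/k\to\bar z$. If $l\ge k+w$, then \eqref{sbound} gives $e^{-d(x,y)}\le2\Theta e^{-(V(z_{k+1})-V(z_{l+1}))}$. The difference in the exponent is a sum of at least $w$ i.i.d.\ positive variables, so it exceeds $cw$ except with probability $e^{-cw}$. The Borel--Cantelli lemma finishes the proof.

(b) By \eqref{sbound}, $g(x)\ge e^{-\tilde V(x+1)}$ on $B_k$, and
\begin{equation}\label{sides}
\sum_{z_k\le x<j}g(x)\le4\Theta M^-(j),\qquad\sum_{j\le x<z_{k+1}}g(x)\le4\Theta M^+(j).
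\end{equation}
This gives the bounds on $\g_k$.

An edge $\{j-1,j\}$ inside $B_k$ has length $d(j-1,j)=\log(1+e^{V(j)}/s(j))\le e^{\tilde V(j)}$. The edges with $j$ not shallow have total length at most $wn\cdot n^{-6}\le\delta/2$. So for $x\notin B_k^\circ$, shallow edges make up at least half of $d(x,c_k)$. Since $c_k$ is a median, the part of $B_k$ which an edge separates from $c_k$ is the lighter of the two parts. Hence \eqref{sides} gives
\[
D_k\le2\sum_{j\text{ shallow}}e^{\tilde V(j)}\,4\Theta\bigl(M^-(j)\wedge M^+(j)\bigr)\le8\Theta^2(1+H)^2Y_k\le wY_k.\qedhere
\]
\end{proof}

In place of a tail asymptotic we use the function
\[
U(a)=\frac1{E_Q[1\wedge(M_0/a)]},\qquad a>0.
\]
It is continuous and nondecreasing, equals $1$ on $(0,1]$, and tends to infinity. The ratio $a/U(a)=E_Q[M_0\wedge a]$ is nondecreasing, and $Q(M_0\ge a)\le1/U(a)$.

\begin{lem}\label{lem:double}
For all $a>0$ and $n\ge2$, $Q(Y_0\ge a)\le CH^2U(a)^{-2}$, where $C$ depends only on $P$.
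\end{lem}

\begin{proof}
Read the basin from right to left. The event $Y_0\ge a$ requires that for some $i$ both
\[
\mathcal F_i=\Bigl\{i<\nu,\ S_i\ge-H,\ \sum_{m\le i}e^{-S_m}\ge a\Bigr\}\quad\text{and}\quad\mathcal F_i'=\Bigl\{\sum_{i\le m<\nu}e^{-(S_m-S_i)}\ge a\Bigr\}
\]
occur. From any starting point, the expected number of visits of $S$ to $[-H,0]$ is at most $CH$. The Markov property at the first time the partial sum reaches $a$ gives
\[
\sum_iQ(\mathcal F_i)\le CH\,Q(M_0\ge a)\le CH/U(a).
\]

On $\mathcal F_i$, the time $\nu-i$ is at most the time at which the fresh walk $S_{i+\cdot}-S_i$ first exceeds $H$. Up to that time the fresh walk makes $K$ ladder excursions, where $K$ is a stopping time for these excursions and $E_Q[K]\le CH$. The sum in $\mathcal F_i'$ is at most $M_1'+\dots+M_K'$, where the $M_j'$ are the i.i.d.\ copies of $M_0$ defined by the excursions. By Wald's identity,
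\[
Q(\mathcal F_i'\mid\mathcal F_i)\le E_Q\Bigl[\sum_{j\le K}1\wedge(M_j'/a)\Bigr]\le CH/U(a).
\]
Summing over $i$ proves the lemma.
\end{proof}

Call $B_k$ \emph{dominant} if $\g_k>\g_l$ whenever $0<|l-k|\le w$. The indices of two dominant basins differ by more than $w$. Put $\xi_k=D_k$ if $B_k$ is dominant, and $\xi_k=\g_k$ otherwise.

\begin{prop}\label{pr:env}
There are deterministic numbers $\beta=\beta_n\ge\sqrt n$ such that, almost surely, for all large $n$ which are powers of two,
\begin{equation}\label{small}
\sum_{|k|\le n}\xi_k^2\le\beta^2,
\end{equation}
and every interval $I\subset[-n,n]$ of $\ell$ integers satisfies
\begin{equation}\label{fill}
\sum_{k\in I}(\g_k\wedge\beta)\ge w^4\beta.
\end{equation}
\end{prop}

\begin{proof}
Choose $b$ with $U(b)=w\sqrt n$, and let $\beta=wb$. Since $M_0\ge1$, we have $b\ge U(b)$. Set
\[
\tilde Y_k=Y_k\vee\max_{0<|l-k|\le w}(M_k\wedge M_l).
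\]
Lemma~\ref{lem:basic}(b) gives $\xi_k\le w\tilde Y_k$. For large $n$, Lemma~\ref{lem:double} and independence give $Q(\tilde Y_k\ge a)\le3wU(a)^{-2}$, and hence $Q(U(\tilde Y_k)^2\ge y)\le3w/y$ for $y>1$. Therefore
\[
Q\Bigl(\sum_{|k|\le n}U(\tilde Y_k)^2\ge w^2n\Bigr)\le\frac{2n+1}{w^2n}E_Q\bigl[U(\tilde Y_0)^2\wedge w^2n\bigr]\le\frac{C\log n}{w},
\]
which is summable over powers of two. Outside this event $\tilde Y_k<b$ for all $|k|\le n$. Monotonicity of $a/U(a)$ then gives $\tilde Y_k\le U(\tilde Y_k)\,b/U(b)$. So $\sum_{|k|\le n}\tilde Y_k^2\le b^2$, which proves \eqref{small}.

The sum $\sum_{k\in I}1\wedge(M_k/b)$ has mean $\ell/U(b)\ge2w^5$. By Chernoff's bound it is at least $w^5$, except with probability $e^{-w^5/4}$. As $\g_k\wedge\beta\ge M_k\wedge b$, the Borel--Cantelli lemma gives \eqref{fill}.
\end{proof}

\section{Comparing one walk with a directed trap process}\label{sec:couple}

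Given $x$, let $J$ be independent of the $\zeta_k$, with $\Pv(J\le k)=P^x_\w(T_{c_k}<\infty)$. The directed trap process $Z^x$ starts at $J$ and jumps from $k$ to $k+1$ at rate $1/\g_k$. We construct it so that
\[
\{Z^x_t\le k\}=\{\tau_{[J,k]}>t\}.
\]
Its forward equation is \eqref{lattice} for $v(t,k)=\Pv(Z^x_t=k)/\g_k$. So by \eqref{initial},
\begin{equation}\label{Frep}
F(t,y)=\frac1N\sum_x\chi_0(x)\Pv(Z^x_t\le y).
\end{equation}

Fix $\w$ and a large $n$ for which the conclusions of Lemma~\ref{lem:basic}(a) and Proposition~\ref{pr:env} hold. In this section $C,c$ are absolute constants, and an event is \emph{negligible} if its probability is at most $Cn^{-2}$. We use two standard tail bounds.
\begin{enumerate}
\item[(T1)] If the $W_i$ are independent and centered, with $|W_i|\le a_i(1+\zeta_i)$, then $|\sum_iW_i|\le w(\sum_ia_i^2)^{1/2}$ outside a negligible event. This is Bernstein's inequality.
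\item[(T2)] Suppose that the time spent in a set, possibly only before a given hitting time, has mean at most $a$ from every starting point. By the Markov property, it exceeds $ya$ with probability at most $2e^{-cy}$.
\end{enumerate}

\subsection{The time spent in an interval}

Let $\Lambda$ be a finite interval of sites. The kernel $e^{-|a-b|/2}$ on $\R$ is positive definite, so there are unit vectors $e_x\in\R^\Lambda$ with $\langle e_x,e_y\rangle=e^{-d(x,y)/2}$. Let $\lambda_i\ge0$ be the eigenvalues of
\[
K=\sum_{x\in\Lambda}g(x)e_xe_x^{T}.
\]

\begin{lem}\label{lem:det}
If the walk starts at or to the left of $\min\Lambda$, the total time $A$ spent in $\Lambda$ satisfies
\[
E_\w[z^A]=\prod_i\bigl(1+\lambda_i(z^{-1}-1)\bigr)^{-1},\qquad0<z<1.
\]
In particular $E_\w[A]=\tr K$ and $\Var_\w(A)=\tr K^2-\tr K$.
\end{lem}

\begin{proof}
Let $\theta=z^{-1}-1$ and $f(x)=E^x_\w[z^A]$. Write $1-z^A=\theta\sum_{j=1}^Az^j$ and use the Markov property at each visit to $\Lambda$. This gives $(\mathrm{Id}+\theta G_\Lambda)f=\mathbf 1$ on $\Lambda$, where $G_\Lambda$ is the restriction of $G$.

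Compute $f(\min\Lambda)$ by Cramer's rule. In the numerator the first column is $\mathbf 1$. Subtract $\theta g(y)\mathbf 1$ from each other column $y$. By \eqref{green}, the result is lower triangular with unit diagonal. Thus $f(\min\Lambda)=1/\det(\mathrm{Id}+\theta G_\Lambda)$.

Finally, $G(x,y)=g(y)e^{-d(x,y)/2}\sqrt{s(x)/s(y)}$. So $G_\Lambda$ is similar to the Gram matrix of the vectors $\sqrt{g(x)}e_x$, which has the same eigenvalues as $K$.
\end{proof}

\begin{lem}\label{lem:interval}
Let $I\subset[-n,n]$ be an interval and $\g^*=\max_{k\in I}\g_k$. If the walk starts at or to the left of $\min B_I$, then $A_I$ and $\tau_I$ can be coupled so that, outside a negligible event,
\[
|A_I-\tau_I|\le w^2\beta+n^{-2}\g^*.
\]
\end{lem}

\begin{proof}
Take $\Lambda=B_I$, so that $|\Lambda|\le wn$ and $\tr K=\Ev[\tau_I]$.

\emph{Step 1: passing to exponential variables.} Subtract from $A_I$ independent Bernoulli variables with means $\lambda_i$, one for each $\lambda_i<1$. By Lemma~\ref{lem:det}, the result has the law of a sum of independent geometric variables on $\{1,2,\dots\}$, with means the $\lambda_i\ge1$. On an enlarged space it equals such a sum.

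The geometric variable of mean $\lambda_i$ can be written as $1+\lfloor m_i\zeta_i\rfloor$, where $m_i\in[\lambda_i-1,\lambda_i]$ is given by $e^{-1/m_i}=1-1/\lambda_i$, and $m_i=0$ if $\lambda_i=1$. It differs from $\lambda_i\zeta_i$ by a centered variable bounded by $1+\zeta_i$. Introduce further independent $\zeta_i$ for the $\lambda_i<1$. Apply (T1) to these differences, to the centered Bernoulli variables, and to $\sum_{\lambda_i<1}\lambda_i(\zeta_i-1)$. Outside a negligible event,
\begin{equation}\label{step1}
\Bigl|A_I-\tr K-\sum_i\lambda_i(\zeta_i-1)\Bigr|\le3w\sqrt{wn}.
\end{equation}

\emph{Step 2: locating the eigenvalues.} Let $\mathcal H_k=\mathrm{span}\{e_x:x\in B_k\}$ and $K_k=\sum_{x\in B_k}g(x)e_xe_x^T$. Suppose that $k<l$, and put $p=\max B_k$ and $q=\min B_l$. Additivity of $d$ along the line gives
\[
\langle f,f'\rangle=\langle f,e_p\rangle\langle e_p,e_q\rangle\langle e_q,f'\rangle,\qquad f\in\mathcal H_k,\ f'\in\mathcal H_l,
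\]
first for the spanning vectors and then by linearity. By Lemma~\ref{lem:basic}(a),
\begin{equation}\label{orth}
|\langle f,f'\rangle|\le\delta\|f\|\|f'\|\qquad\text{if }l-k\ge w.
\end{equation}

The nonnegative matrix $K_k$ has trace $\g_k$, and its top eigenvalue is at least $\langle e_{c_k},K_ke_{c_k}\rangle=\g_k-\Delta_k$. Let $f_k\in\mathcal H_k$ be a unit top eigenvector. Put $R_k=K_k-\g_kf_kf_k^T$ if $B_k$ is dominant, and $R_k=K_k$ otherwise. In the first case $\|R_k\|_1\le2\Delta_k$. So in both cases \eqref{Delta} gives
\[
\|R_k\|_1\le2\xi_k+2\delta\g^*.
\]
We always have $|\tr(R_kR_l)|\le\|R_k\|_1\|R_l\|_1$. When $|k-l|\ge w$, diagonalizing both matrices and using \eqref{orth} improves this by a factor $\delta^2$. Together with \eqref{small}, this yields
\[
\Bigl\|\sum_{k\in I}R_k\Bigr\|_2\le\Bigl(3w\sum_{k\in I}\|R_k\|_1^2\Bigr)^{1/2}\le C\sqrt w\,\beta+Cn\delta\g^*.
\]

The nonzero eigenvalues of $K-\sum_kR_k$ are those of the matrix $(\sqrt{\g_k\g_l}\langle f_k,f_l\rangle)$, indexed by the dominant basins in $I$. By \eqref{orth}, this matrix is within $3n\delta\g^*$ of $\mathrm{diag}(\g_k)$ in $\|\cdot\|_2$.

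The Hoffman--Wielandt inequality \cite{HW} bounds the Euclidean distance between the ordered spectra of two symmetric matrices by the $\|\cdot\|_2$-distance between the matrices. Let $(\lambda_i')$ list the dominant masses in $I$, padded with zeros. Two applications of the inequality give, with both lists ordered,
\begin{equation}\label{step2}
\Bigl(\sum_i(\lambda_i-\lambda_i')^2\Bigr)^{1/2}\le C\sqrt w\,\beta+Cn\delta\g^*.
\end{equation}

\emph{Step 3: the coupling.} Build $\tau_I$ by giving each dominant basin the variable $\zeta_i$ with which it is matched in \eqref{step2}, and each other basin a fresh variable. The squared masses of the other basins sum to at most $\beta^2$. By (T1), \eqref{step1} and \eqref{step2}, outside a negligible event
\[
|A_I-\tau_I|\le Cw^{3/2}\beta+Cwn\delta\g^*.
\]
For large $n$ this is at most the claimed bound.
\end{proof}

\subsection{An arbitrary starting point}

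Write $W\approx W'$ if
\[
\Pv(W>t+Cw^2\beta)\le\Pv(W'>t)+Cn^{-2}\qquad\text{for all }t\in\R,
\]
and the same holds with $W,W'$ interchanged. Up to a change of $C$, this relation is transitive and is preserved by adding an independent variable to both sides. Since $\tau_I$ has a density bounded by $1/\g^*$, Lemma~\ref{lem:interval} shows that $A_I\approx\tau_I$ when the walk starts on the left.

\begin{lem}\label{lem:start}
If $x\in B_j$ with $|j|\le n/2$, and $|k|\le n$, then under $P^x_\w$ we have $A_{\le k}\approx\tau_{[J,k]}$.
\end{lem}

\begin{proof}
Call a basin \emph{large} if its mass exceeds $\beta$. By \eqref{small}, large basins with index in $[-n,n]$ are dominant. Always $J\le j+1$. Outside a negligible event, $J>j-w$ and the walk does not visit $B_{j-w}$. By (T2) and (T1), any $2w$ basins which are not large contribute at most $Cw^2\beta$ to either side, outside a negligible event. Such basins may therefore be discarded.

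If no basin with index in $(j-w,j\wedge k]$ is large, discard all of them. What remains is $A_{(j,k]}\approx\tau_{(j,k]}$, which we know.

Otherwise let $B_i$ be large, with $j-w<i\le j\wedge k$. No other basin with index in $(j-w,i+w)$ is large, so we discard these. Since $J\le j+1\le i+w$, it remains to show that
\[
A_{\{i\}}+A_{[i+w,k]}\approx\ind{J\le i}\g_i\zeta_i+\tau_{[i+w,k]}.
\]
Outside a negligible event, all visits to $B_i$ precede the first visit to $B_{i+w}$. By the strong Markov property, we may treat the two terms on the left as independent. Also $A_{[i+w,k]}\approx\tau_{[i+w,k]}$. So it is enough to prove
\begin{equation}\label{onebasin}
A_{\{i\}}\approx\ind{J\le i}\g_i\zeta_i.
\end{equation}

Split $A_{\{i\}}=A^-+A^+$, where $A^-$ counts the visits strictly before $T_{c_i}$. From any starting point, the expected number of visits to $y$ before $T_{c_i}$ is at most
\[
g(y)-P^y_\w(T_{c_i}<\infty)G(c_i,y)=g(y)\bigl(1-e^{-d(y,c_i)}\bigr).
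\]
Since $D_i\le\beta$, (T2) shows that outside a negligible event $A^-\le w(\beta+\delta\g_i)$, and at most $w\beta$ of this time is spent outside the core. The probability of visiting the core without ever visiting $c_i$ is at most $\delta$. Hence on $\{T_{c_i}=\infty\}$ we have $A_{\{i\}}\le w\beta$, outside a negligible event.

Given $T_{c_i}<\infty$, the law of $A^+$ does not depend on the starting point. Apply the bound on $A^-$, together with Lemma~\ref{lem:interval}, to the walk started at $\min B_i$. It follows that this law can be coupled to $\g_i\zeta_i$ with error at most $2w^2\beta+2n^{-2}\g_i$, outside a negligible event. Finally, $P^x_\w(T_{c_i}<\infty)=\Pv(J\le i)$, and a shift by $Cn^{-2}\g_i$ changes the distribution function of $\g_i\zeta_i$ by at most $Cn^{-2}$. This proves \eqref{onebasin}.
\end{proof}

We now turn the error in time into an error in space.

\begin{prop}\label{pr:one}
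For $P$-a.e.\ $\w$ and every $\e>0$, the following hold for all large $n$, with $r=\lceil n^{1/2+\e}\rceil$, and for all $x$ with $|k(x)|\le n$.
\begin{enumerate}
\item[(i)] For all $t\ge0$ and $|k|\le n$,
\[
\Pv(Z^x_t\le k-r)-\tfrac1n\le P^x_\w(A_{\le k}>t)\le\Pv(Z^x_t\le k+r)+\tfrac1n.
\]
\item[(ii)] For each fixed $\alpha$, with $P^x_\w$-probability at least $1-1/n$,
\[
\ind{A_{\le k-w}>t}\le\ind{k(X_t)\le k}\le\ind{A_{\le k+w}>t}\quad\text{for all $t\ge0$ and $|k|\le n$.}
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Take $\alpha=(\e\wedge\frac14)/7$, and use the preceding results at the power of two in $[4n,8n)$. For large $n$ we have $2\ell\le r$. If $I$ is as in \eqref{fill}, then $\Ev[e^{-\tau_I/\beta}]\le e^{-w^4/2}$, so $\tau_I\ge w^3\beta$ outside a negligible event.

On $\{\tau_{[J,k-\ell]}>t\}$ we have $J\le k-\ell$. Hence, outside a negligible event, $\tau_{[J,k]}>t+w^3\beta$ there. Lemma~\ref{lem:start} now gives the lower bound.

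For the upper bound we may assume $k>k(x)-w$, since otherwise $A_{\le k}=0$ outside a negligible event. Then $J\le k+\ell$, so $\tau_{[J,k+2\ell]}\ge\tau_{[J,k]}+w^3\beta$ outside a negligible event. Lemma~\ref{lem:start} applies again.

(ii) Let $|j|\le n+w$. By Lemma~\ref{lem:basic}(a), the probability of visiting $B_{(-\infty,j]}$ after $B_{[j+w,\infty)}$ is at most $\delta^2$. Suppose that this happens for no such $j$. If $k(X_t)\le k$, the walk has stayed in $B_{(-\infty,k+w]}$ up to time $t$, so $A_{\le k+w}>t$. If $k(X_t)>k$, it avoids $B_{(-\infty,k-w]}$ from time $t$ on, so $A_{\le k-w}\le t$.
\end{proof}

\section{Proof of the quenched hydrodynamic limits}\label{sec:hydro}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $m=\lfloor\eta n/3\rfloor$. Apply Proposition~\ref{pr:one} with $2n$ and $\e/2$ in place of $n$ and $\e$. For large $n$, uniformly in $\eta$, we have $w\le r\le m$ and $1/n\le\eta/8$.

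Let $\Phi_k(t)$ be the fraction of the particles for which $A_{\le k}>t$. Both $\Phi_k$ and its quenched mean are nonincreasing and right-continuous. Apply Hoeffding's inequality to the values and left limits of $\Phi_k$ at $O(1/\eta)$ quantiles of the mean. This gives
\[
\sup_{t\ge0}|\Phi_k(t)-E_\w[\Phi_k(t)]|\le\eta/4
\]
except with probability $C\eta^{-1}e^{-cN\eta^2}$. We require this for the $O(1/\eta)$ multiples $k$ of $m$ in $[-2n,2n]$. We also require that at most $\eta N/4$ particles violate the inequalities of Proposition~\ref{pr:one}(ii), which fails with probability at most $e^{-cN\eta^2}$.

Given $|k|\le n$, choose a multiple $k'$ of $m$ in $[k+m,k+2m]$. By Proposition~\ref{pr:one}(i) and \eqref{Frep}, for all $t\ge0$,
\[
F^\chi(t,k)\le\Phi_{k'}(t)+\eta/4\le E_\w[\Phi_{k'}(t)]+\eta/2\le F(t,k+3m)+\eta.
\]
The lower bound follows in the same way with $k'\in[k-2m,k-m]$.
\end{proof}

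\begin{proof}[Proof of Corollary~\ref{cor:test}]
Since $z_k/k\to\bar z$, we have
\begin{equation}\label{coordinate}
\sup_{x\in\Z}|\phi(x/n)-\phi(\bar zk(x)/n)|\to0.
\end{equation}
Apply Theorem~\ref{th:main} with a large multiple of $n$ in place of $n$, and with $\eta\to0$ so slowly that $\eta^{-2}e^{-cN_n\eta^2}\to0$. For smooth $\phi$ the claim follows from \eqref{sandwich} by integration by parts. The general case follows by uniform approximation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Independent motions preserve the product Poisson property. Let $\hat X$ be the time reversal of $X$ with respect to $g$, that is, the chain with
\[
\hat P^x_\w(\hat X_t=y)=g(y)P^y_\w(X_t=x)/g(x).
\]
Then $h^n(t,x)=\hat E^x_\w[u(\hat X_t/n)]$. The Green function of $\hat X$ is $g(y)P^y_\w(T_x<\infty)$. This is \eqref{green} with left and right interchanged, and with the same $g$ and $d$.

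The proof of Proposition~\ref{pr:one} used only the nearest-neighbor property, \eqref{green}, Lemma~\ref{lem:basic}(a) and Proposition~\ref{pr:env}. The conclusions of the last two are symmetric under reflection. So the mirror image of Proposition~\ref{pr:one} holds for $\hat X$. The comparison process $\hat Z^x$ now jumps from $k$ to $k-1$ at rate $1/\g_k$, and
\[
\Pv(\hat Z_0^x\ge k)=\hat P^x_\w(T_{c_k}<\infty)=P_\w^{c_k}(T_x<\infty).
\]
Its backward equation is \eqref{lattice}, so $\Ev[u(c_{\hat Z^x_t}/n)]=\bar v^n(t,x)$. Parts (i) and (ii) of the proposition compare the distribution functions of $k(\hat X_t)$ and $\hat Z^x_t$, uniformly in $t\ge0$ and $|x|\le Ln$. The first assertion follows, using \eqref{coordinate} as in the previous proof.

If the speed is zero then $E_P[g(0)]=\infty$, so $n=o(\sum_{|x|\le Ln}g(x))$ by the ergodic theorem. The mean absolute deviation of $\chi_t(x)$ is at most $(\|u\|_\infty g(x))^{1/2}$. By the Cauchy--Schwarz inequality, the sum of these deviations over $|x|\le Ln$ is $o(\sum_{|x|\le Ln}g(x))$. This gives the second assertion.
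\end{proof}

\section{Convergence in distribution}\label{sec:law}

Define the rescaled trap measure and two sums by
\begin{gather*}
\s_n=\frac1{a_n}\sum_k\g_k\delta_{c_k/n},\\
\Gamma[i,j)=\sum_{i\le x<j}g(x),\qquad\Gamma'[i,j)=\sum_{i\le x<j}g(x)\Bigl(1-\frac{s(j)}{s(x)}\Bigr).
\end{gather*}
The sum $\Gamma'[i,j)$ depends only on $\w_i,\dots,\w_{j-1}$ and increases with the interval. Moreover,
\begin{equation}\label{boundary}
0\le\Gamma[i,j)-\Gamma'[i,j)\le2s(j)\sum_{x\le j}e^{-V(x)}.
\end{equation}
The right side is finite, and its law does not depend on $j$. The same is true of $\g_{k(j)}$.

\begin{lem}\label{lem:J1}
Under condition (b) of Theorem~\ref{th:law}, $\s_n$ converges in distribution to a two-sided subordinator $\s$, in the local $J_1$-topology for distribution functions.
\end{lem}

\begin{proof}
Let $\psi$ be the Laplace transform of the limit in (b). By \eqref{boundary}, the variables $\Gamma/a_n$ over finitely many disjoint intervals are asymptotically independent. Split $[0,n)$ into $m$ equal parts and at most $m$ further sites. This shows that the Laplace transform for one part tends to $\psi^{1/m}$. By monotonicity, the transform for an interval of length $yn$ tends to $\psi^y$. The basins containing the endpoints have tight masses. So the finite-dimensional distributions of $\s_n$ converge to those of a subordinator $\s$.

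By \cite[Theorem 13.3]{Bil}, it remains to show that for all $L,\e>0$,
\begin{equation}\label{modulus}
\lim_{\eta\to0}\limsup_{n\to\infty}P\Bigl(\sup\bigl(\s_n(x,y]\wedge\s_n(y,y']\bigr)>3\e\Bigr)=0,
\end{equation}
where the supremum is over $-L\le x\le y\le y'\le L$ with $y'-x\le\eta$. Take $w,\delta,\ell,\beta$ from Section~\ref{sec:traps} at the power of two in $[4Ln,8Ln)$. By \eqref{fill}, $w^4\beta\le\Gamma[0,z_{\ell+1})$. Since $z_{\ell+1}=o(n)$, the first paragraph implies
\begin{equation}\label{betasmall}
w^4\beta=o(a_n).
\end{equation}

The basins concerned have length $o(n)$. So, apart from an event of vanishing probability, the event in \eqref{modulus} implies the following. One of $O(1/\eta)$ deterministic intervals $[i,j)$ of length $\lceil4\eta n\rceil$ contains a cut point $z_k$ with
\[
\Gamma[i,z_k)\wedge\Gamma[z_k,j)\ge3\e a_n.
\]
By \eqref{small}, the indices of basins with mass above $\beta$ differ by more than $w$. Hence there is $l\in[k-w,k]$ with $\g_l,\dots,\g_{l+w-1}\le\beta$. By \eqref{betasmall} and Lemma~\ref{lem:basic}(a),
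\[
\Gamma[z_{l+w},j)\ge\e a_n,\qquad\Gamma'[i,z_{l+w})\ge(1-\delta^2)\Gamma[i,z_l)\ge\e a_n.
\]
Let $p$ be the largest site with $\Gamma[p,j)\ge\e a_n$. Then $p\ge z_{l+w}\ge i$, and $\Gamma'[p-(j-i),p)\ge\e a_n$.

The event $\{p=q\}$ depends only on $(\w_x)_{x\ge q}$, so it is independent of $\Gamma'[q-(j-i),q)$. Each interval $[i,j)$ therefore contributes probability at most $P(\Gamma[i,j)\ge\e a_n)^2$. The upper limit of this is at most $\Pv(\s(0,4\eta]\ge\e)^2=O(\eta^2)$. Summing over the intervals proves \eqref{modulus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:law}]
\emph{(b) implies (a).} Let $A$ be the total time spent in $[0,n)$. The difference $|T_n-A|$ is at most the time spent to the left of $0$, plus the time spent to the left of $n$ after $T_n$. It is therefore tight under $\mathbb P$. So is $A-A_I$ for $I=[1,k(n)-1]$. Lemma~\ref{lem:interval}, \eqref{betasmall}, and Lemmas~\ref{lem:J1} and~\ref{lem:cont} now give $T_n/a_n\Rightarrow\tau_\s(0,1]$.

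If $\s$ has drift $b$ and L\'evy measure $\Pi$, this limit has Laplace exponent
\begin{equation}\label{exponent}
b\lambda+\int\frac{\lambda y}{1+\lambda y}\,\Pi(dy).
\end{equation}
Its drift is $b$ and its L\'evy measure has tail $x\mapsto\int e^{-x/y}\,\Pi(dy)$. Hence its law determines $b$ and $\Pi$.

\emph{(a) implies (b).} By \eqref{green}, $E^0_\w[A]=\Gamma[0,n)$ and $E^0_\w[A^2]\le2\Gamma[0,n)^2$. The Paley--Zygmund inequality gives $P^0_\w(A\ge\Gamma[0,n)/2)\ge1/8$. So (a) implies that $\Gamma[0,n)/a_n$ is tight. By the previous paragraph, all its subsequential limits coincide.

\emph{(c) implies (b).} Given $\w$, the variable $a_n\pi_0^n(\R)$ is Poisson with mean $\sum_xu(x/n)g(x)$. Hence $a_n^{-1}\sum_xu(x/n)g(x)$ converges in distribution for every $u\in\mathcal C_0^+$. This gives tightness in (b). It also shows that all the subordinators obtained along subsequences have the same Laplace functional.

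\emph{(b) implies (c).} By Skorohod's theorem, we can realize environments $\w^{(n)}$ of law $P$ on one space so that $\s_n\to\s$ almost surely. The almost sure limits proved earlier hold in probability for these environments.

Fix $y\in\R$, which is almost surely not an atom of $\s$. We have $v^n(ta_n,k)=u_{\s_n}(t,c_k/n)$. By Lemma~\ref{lem:basic}(a), the weights defining $\bar v^n(\cdot,\lfloor yn\rfloor)$ concentrate on those $k$ with $c_k=yn+o(n)$. Theorem~\ref{th:local}, Lemma~\ref{lem:cont} and bounded convergence therefore give
\begin{equation}\label{flux}
\frac1{a_n}\sum_{0\le j<ta_n}h^n(j,\lfloor yn\rfloor)\longrightarrow\int_0^tu_\s(t',y)\,dt'\quad\text{in probability.}
\end{equation}

Let $\mathcal N(j,x)$ be the number of particles which visit $x$ at some time $\ge j$. Given the environment it is Poisson. A particle at $x$ never returns with probability $1/g(x)$, so
\[
E_\w[\mathcal N(j,x)]-E_\w[\mathcal N(j+1,x)]=h^n(j,x).
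\]
By \eqref{green} and Lemma~\ref{lem:basic}(a), $a_n^{-1}E_\w[\mathcal N(0,\lfloor yn\rfloor)]\to\int_{(-\infty,y]}u\,d\s$. Combining this with \eqref{flux}, \eqref{integrated} and Chebyshev's inequality, we obtain
\[
a_n^{-1}\mathcal N(\lfloor ta_n\rfloor,\lfloor yn\rfloor)\longrightarrow\Psi(t,y):=\int_{(-\infty,y]}u_\s(t,x)\,\s(dx)
\]
in probability. The left side is monotone in $t$, and $\Psi$ is continuous in $t$ by \eqref{integrated}. So the convergence is locally uniform in $t$.

For $y<y'$ and all $t$,
\[
\pi^n_t(-\infty,y]\le a_n^{-1}\mathcal N(\lfloor ta_n\rfloor,\lfloor yn\rfloor)\le\pi^n_t(-\infty,y']+a_n^{-1}\mathcal R,
\]
where $\mathcal R$ counts the particles which visit $\lfloor yn\rfloor$ after having been to the right of $y'n$. By Lemma~\ref{lem:basic}(a), $\mathcal R/a_n\to0$ in probability. Also $0\le\Psi(t,y')-\Psi(t,y)\le\|u\|_\infty\s(y,y']$. It follows that $\pi^n_t(-\infty,y]\to\Psi(t,y)$ in probability, locally uniformly in $t$, for every fixed $y$. Approximating test functions by step functions gives (c), with the stated limit.
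\end{proof}

\section{Optimality of the exponent}\label{sec:sharp}

We find two adjacent basins of comparable mass which outweigh their surroundings. The times that the walk spends in them are positively correlated, while the corresponding times for the directed trap process are independent.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
It suffices to treat $\eta=n^{-1/2-2\e}$ with $0<\e<1/10$. The hypotheses give $\kappa\in(0,1]$ with $E_P[\rho_0^\kappa]=1$. Put
\[
\alpha=\e/40,\qquad r=\lceil\eta n\rceil,\qquad a=n^{(1/2-\e)/\kappa}.
\]

\emph{Step 1: finding the two basins.} For $0<q<\kappa$ we have $E_Q[M_0^q]\le\sum_i(E_P[\rho_0^q])^i<\infty$. Stopping the martingale $e^{-\kappa S_i}$ when $S$ leaves $(-\log y,0]$ gives
\[
1\le Cy^\kappa Q(M_0\ge y)+E_Q[e^{-\kappa S_\nu}],
\]
and the last term is less than one. Hence $Q(M_0\ge y)=y^{-\kappa+o(1)}$ and $U(y)=y^{\kappa+o(1)}$ as $y\to\infty$.

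Let $\mathcal A_k$ be the event that
\[
a\le M_i\le wa\ \text{ and }\ Y_i<a^{3/4}\ \text{ for }i=k,k+1,\qquad\sum_{\substack{|i-k|\le5r\\ i\ne k,k+1}}M_i\le an^{-\e/2}.
\]
By these tail bounds and Lemma~\ref{lem:double}, the conditions on each of the two basins have probability $a^{-\kappa+o(1)}$. The last condition fails with probability at most $10r/U(an^{-\e/2})=o(1)$. By independence, $Q(\mathcal A_k)=n^{-1+2\e+o(1)}$.

Any $r$ consecutive events $\mathcal A_k$ are disjoint, and groups of them separated by more than $10r$ are independent. So the probability that no $\mathcal A_k$ with $0\le k\le n/2$ occurs is at most $(1-rQ(\mathcal A_0))^{cn/r}\le e^{-n^\e}$. Almost surely, for all large $n$, we can fix such a $k$, and Lemma~\ref{lem:basic} applies.

\emph{Step 2: the second moments differ.} Start the walk at $x=z_k$, and write $A=A_{\{k,k+1\}}$ and $\tau=\tau_{\{k,k+1\}}$. These have equal means, and by Lemma~\ref{lem:det},
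\[
\Var_\w(A)=\sum_{y,y'\in B_k\cup B_{k+1}}g(y)g(y')e^{-d(y,y')}-\g_k-\g_{k+1}.
\]
Since $1-e^{-d}$ satisfies the triangle inequality, the pairs inside $B_i$ contribute at least $\g_i^2-2\g_i\Delta_i$. Here $a\le\g_i\le w^2a$ and $\Delta_i\le wa^{3/4}+\delta\g_i$. For the other pairs, note that $V(z_{k+1})-V(z_{k+2})\le\|\log\rho_0\|_\infty$. So \eqref{sbound} gives $e^{-d(y,y')}\ge1/w$. Therefore, for large $n$,
\begin{equation}\label{gap}
E^x_\w[A^2]-\Ev[\tau^2]\ge2a^2/w-C\bigl(w^3a^{7/4}+\delta w^4a^2\bigr)\ge a^2/w.
\end{equation}

\emph{Step 3: the contradiction.} Suppose that, with $k'=k+2r$, for all $t\ge0$,
\begin{equation}\label{false}
\Pv(Z^x_t\le k'-r)-\eta\le P^x_\w(k(X_t)\le k')\le\Pv(Z^x_t\le k'+r)+\eta.
\end{equation}
We have $J\le k$ and $w\le r$. So Proposition~\ref{pr:one}(ii) gives
\[
P^x_\w(A>t)\le\Pv(\tau_{[J,k+3r]}>t)+2\eta,\qquad\Pv(\tau>t)\le P^x_\w(A_{\le k+3r}>t)+2\eta.
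\]
Each process visits an index $\le k-w$ with probability at most $\delta^2$. The basins with index in $(k-w,k+3r]\setminus\{k,k+1\}$ have total mass at most $wan^{-\e/2}$. By Markov's inequality, the time spent in them exceeds $an^{-\e/5}$ with probability at most $n^{-\e/5}$. Thus the L\'evy distance between the laws of $A/a$ and $\tau/a$ is $O(n^{-\e/5})$.

Both variables have tails bounded by $2e^{-cy/w^2}$; for $A/a$ this is (T2). Integrating the tails against $2y\,dy$, separately below and above $w^3$, gives
\[
\bigl|E^x_\w[A^2]-\Ev[\tau^2]\bigr|\le Ca^2w^6n^{-\e/5}=o(a^2/w).
\]
This contradicts \eqref{gap}. So \eqref{false} fails for some $t$. By \eqref{Frep} and the law of large numbers at this $t$ and $k'$, the probability of \eqref{sandwich} tends to $0$ as $N\to\infty$.
\end{proof}

\end{document}
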